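\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\title{Relative Determinants and Torsion for Open Manifolds under Compact Topological Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M'$ arise from an open manifold $M$ by replacing a compact piece $K$ by a piece $K'$ with the same boundary $\Sigma$, and by a summable change of the metric. With no assumption on the spectrum, we show that the singularity at $z=0$ of the relative determinant of the Hodge Laplacians $\Delta'+z$, $\Delta+z$ is given by finite determinants on $H^*(\Sigma)$. For oriented pieces, the relative determinants, and in odd dimensions the relative analytic torsion, exist for every $M$ if and only if $H^*(K)$ and $H^*(K')$ have the same image in $H^*(\Sigma)$. A renormalized torsion exists without this condition, and we compute it by a formula of Cheeger--M\"uller type.
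\end{abstract}

\section{Introduction}

This paper has three aims: 1.\ to find the large time behaviour of the relative heat trace under a compact topological perturbation, with no assumption on the spectrum, 2.\ to decide for which perturbations the relative determinants and the relative analytic torsion exist, 3.\ to compute the torsion. We consider manifolds
\[ M=K\cup_\Sigma X,\qquad M'=K'\cup_\Sigma X \]
of dimension $n\ge2$, not necessarily connected, with complete smooth metrics $g,g'$. The \emph{cores} $K,K'$ are compact and share the boundary $\Sigma$ with the \emph{exterior} $X$. We always assume one of two conditions. The first, which involves no curvature bound, is
\begin{equation}\label{H1}
g=g'\quad\text{outside a compact subset of }X.
\end{equation}
The second is that $(M,g)$ has bounded curvature and positive injectivity radius and that, for a maximal $1$--separated set $\{x_j\}$,
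\begin{equation}\label{H2}
\sum_j\ \sup_{B_1(x_j)\cap X}|g-g'|_g<\infty .
\end{equation}
By the local Sobolev inequality, \eqref{H2} holds throughout the generalized components $\operatorname{gen\,comp}^{1,r+1}_{L,diff,rel}$, $r+1>n+3$, of Eichhorn \cite{E}.

We write $L^2$ for square integrable forms and $\tr_q$ for the trace on $q$--forms. Let $U$ be the positive field of endomorphisms which maps $L^2(X,g')$ unitarily onto $L^2(X,g)$. Using $U$ and extending by zero, we let the heat operators of both Hodge Laplacians act in $L^2(K)\oplus L^2(K')\oplus L^2(X,g)$, and put
\[ \theta_q(t)=\tr_q\bigl(e^{-t\Delta'}-e^{-t\Delta}\bigr),\qquad
F_q(z)=-\int_1^\infty e^{-tz}\theta_q(t)\,\frac{dt}t\quad(z>0). \]
(The identification of fibres in \cite{E} is not unitary. Ours keeps the unitary equivalence class of $\Delta'$.)

Eichhorn \cite[Theorems 8.8 and 10.7]{E} proves the trace class property in these components. He constructs relative $\zeta$--functions and torsion under two further restrictions: the spectrum has a gap above zero, and the topology is not changed. We remove both at once. The obstacle lies at $t=\infty$, where the construction needs a number $h$ with
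\begin{equation}\label{DC}
\int_1^\infty|\theta_q(t)-h|\,\frac{dt}t<\infty .
\end{equation}
At $t=0$ one needs the usual local expansion, which we discuss in section 5. Given that expansion, the logarithm of the relative determinant $\det_q(\Delta'+z,\Delta+z)$ on $q$--forms differs from $F_q(z)$ by an entire function.

Identify $H^q(\Sigma)$ with the space $\cH^q(\Sigma)$ of harmonic forms for $g$, and let
\[ L_q=\im\bigl(H^q(K)\to H^q(\Sigma)\bigr),\qquad L_q'=\im\bigl(H^q(K')\to H^q(\Sigma)\bigr). \]
The exterior enters through a Hermitian form on $\cH^q(\Sigma)$, the \emph{capacity}
\begin{equation}\label{cap}
C_z(a)=\|a\|_\Sigma^2+\inf\bigl\{\|\omega\|_X^2+z^{-1}\|d\omega\|_X^2\ :\ \omega|_\Sigma=a\bigr\}.
\end{equation}
Here $\omega$ runs over smooth compactly supported forms on $X$, and $\omega|_\Sigma$ is the pull-back. With $b_q$ the Betti number and empty determinants equal to $1$, set
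\[ c_q(K,z)=\det\bigl(C_z|_{L_q}\bigr),\qquad P_q(K,z)=z^{b_q(K)}\,c_q(K,z)\,c_{q-1}(K,z). \]

\begin{theorem}\label{A}
The operator $e^{-t\Delta'}-e^{-t\Delta}$ is of trace class for $t>0$, and
\[ F_q(z)-\log\frac{P_q(K',z)}{P_q(K,z)} \]
has a finite limit as $z\to0^+$.
\end{theorem}

The spectrum near zero is arbitrary here, and the space of $L^2$ harmonic forms may have infinite dimension. The theorem leads to an exact criterion. When we call $K,K'$ oriented, we mean that they induce the same orientation on $\Sigma$.

\begin{theorem}\label{B}
{\bf a)} If $L_q=L'_q$ and $L_{q-1}=L'_{q-1}$, then for every exterior and all metrics as above, \eqref{DC} holds with $h=\lim_{t\to\infty}\theta_q(t)=b_q(K')-b_q(K)$.

{\bf b)} Let $K,K'$ be oriented, with $L_q\ne L'_q$ or $L_{q-1}\ne L'_{q-1}$. Then there are an exterior $X$ and metrics of bounded geometry of infinite order, equal on $X$, for which $F_q(z)/\log z$ has no limit as $z\to0^+$. In particular $\theta_q(t)$ has no limit as $t\to\infty$, and \eqref{DC} fails for every $h$.

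{\bf c)} Let $n$ be odd, $K,K'$ oriented and $L_j\neq L_j'$ for some $j$. Then the conclusion of b) holds for $\sum_q(-1)^qqF_q$ and $\sum_q(-1)^qq\,\theta_q$.
\end{theorem}

Thus in odd dimensions the relative torsion $T(M',M)$ exists for all exteriors exactly when $L=L'$. A connected sum with a closed oriented manifold always meets this condition. A Dehn surgery which changes the slope never does.

Dividing out the factors $P_q$ gives a renormalized torsion $\widetilde T(M',M)$ for arbitrary cores. It equals $T(M',M)$ if $L=L'$.

\begin{theorem}\label{C}
Let $n$ be odd, $K,K'$ oriented and $g=g'$ on $X$. Then
\[ \log\widetilde T(M',M)=\tau(K')-\tau(K)+\sum_q(-1)^q\log\frac{r_q(M')}{r_q(M)} . \]
\end{theorem}

Here $\tau$ is the logarithm of the Reidemeister torsion, and $r_q$ is a Fredholm determinant on the $L^2$ harmonic $q$--forms, equal to $1$ if there are none. Both are defined in section 7. For example, let $N$ be a rational homology $3$--sphere and let $M$ be Euclidean or hyperbolic $3$--space, neither of which has a gap. Then
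\[ T(M\#N,M)=|H_1(N;\Z)|^{-1} \]
for every metric on the inserted piece. All our results concern $d+d^*$; we make no claim for other Clifford bundles.

The trace class property under \eqref{H1} is known, see \cite{Bu,Ca}. M\"uller \cite{Mu2} defines relative determinants when the heat trace has a large time expansion. The behaviour at $z=0$ has been found for special ends: cylindrical ones in \cite{Mu2,MM}, exteriors of planar domains in \cite{HZ}, where a logarithmic factor appears, and Euclidean ones in \cite{Ca,SW}. Closest to Theorem \ref{A} is Carron's expression \cite{Ca} of relative determinants through Dirichlet--to--Neumann operators. The form \eqref{cap} is a finite dimensional analogue of these. Closest to Theorem \ref{C} is the gluing formula of Lesch \cite{Le}, which requires discrete spectrum.

Several of our tools are borrowed. The variation formula is that of Ray and Singer \cite{RS}. Decoupling the de Rham complex by a reflection in a collar comes from Vishik \cite{V} and Lesch \cite{Le}. The use of chain equivalences to study the spectrum near zero goes back to Gromov and Shubin \cite{GS}, and Lemma \ref{local} is a variant of estimates known for Lipschitz manifolds \cite{Hi}.

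We proceed as follows. Section 2 gives local trace estimates. In section 3 we show that a change of the scalar product contributes an integrable term to \eqref{DC}. It is essential that this change may be nonlocal on a compact set. In section 4 we use this freedom to replace the core by its cohomology. What remains is a perturbation of finite rank, which can be computed exactly. Section 5 treats $\zeta$--functions, determinants and torsion. Section 6 constructs the exteriors for Theorem \ref{B} b) and c), and section 7 proves Theorem \ref{C}.

\section{Hilbert complexes and local trace estimates}

A Hilbert complex \cite{BL} is a graded Hilbert space with a closed, densely defined operator $d$ of degree one such that $d^2=0$. Then $D=d+d^*$ is self-adjoint, and $\Delta=D^2$. On a complete manifold $M$ we take $d$ with its maximal domain. We write $\cS_p$ for the Schatten classes and fix
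\[ p=n+1,\qquad k=2p. \]

A bounded self-adjoint operator $A$ in $L^2(M)$ which preserves degrees is called \emph{admissible} in either of two cases:
\begin{itemize}
\item[(a)] $A=1_\Omega A1_\Omega$ for a compact set $\Omega$;
\item[(b)] $M$ has bounded curvature and positive injectivity radius, and $A$ is a field of endomorphisms with $\sum_j\sup_{B_1(x_j)}|A|<\infty$.
\end{itemize}
For $0\le u\le1$ put
\[ d_u=e^{uA}de^{-uA},\quad D_u=d_u+d_u^*,\quad \Delta_u=D_u^2,\quad S_u=(1+\Delta_u)^{-1}. \]

\begin{lemma}\label{local}
Let $A$ be admissible and $\Omega'$ compact. Then $1_{\Omega'}S_u^p$ and $|A|S_u^p$ are of trace class, with trace norms bounded in $u$.
\end{lemma}

\begin{proof}
Choose compactly supported Lipschitz functions $\chi_0,\dots,\chi_{2p+1}$ with values in $[0,1]$, such that $\chi_0=1$ on $\Omega'$ and $\chi_{j+1}=1$ on $\operatorname{supp}\chi_j$. In case (a) let also $\chi_0=1$ near $\Omega$. Each $\chi_j$ commutes with $A$ and preserves $\dom D_u$. Its commutators with $d_u$ and $d_u^*$ are bounded, and are unchanged by multiplication with $\chi_{j+1}$ on either side.

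By G\aa rding's inequality, $\chi_jS_0^{1/2}$ factors through the embedding $H^1_0\to L^2$ of a bounded set. Hence it lies in $\cS_p$. Put $\mathsf h=e^{uA}d^*S_0e^{-uA}$ and $\mathsf k=e^{uA}S_0e^{-uA}$. Then $\mathsf h\chi_j,\mathsf k\chi_j\in\cS_p$, and $1=d_u\mathsf h+\mathsf hd_u+\mathsf k$ on $\dom d_u$. For $R=(D_u+i)^{-1}$ and $B=\chi_jR$, the operators $d_uB$ and $d_u^*B$ are bounded, and
\[ B^*B=(d_u^*B)^*\,\mathsf h\chi_{j+1}B+B^*\,\mathsf h\chi_{j+1}d_uB+B^*\,\mathsf k\chi_{j+1}B\in\cS_p . \]
So $\chi_jR\in\cS_{2p}$, and likewise $R\chi_j\in\cS_{2p}$. The identity
\[ \chi_jR^{l+1}=R\chi_{j+1}\bigl(\chi_jR^l+[D_u,\chi_j]\,\chi_{j+1}R^l\,R\bigr) \]
and H\"older's inequality now give $\chi_0R^{l}\in\cS_{2p/l}$ for $l\le2p$, by induction. Thus $\chi_0S_u^p\in\cS_1$.

The bound depends only on $\|A\|$, the Lipschitz constants and the norms of $\chi_jS_0^{1/2}$ in $\cS_p$. In case (b) these can be bounded uniformly for all unit balls $\Omega'$, by the Bochner formula and the use of normal charts of a fixed radius. Summing over the balls $B_1(x_j)$ gives the assertion on $|A|S_u^p$. In case (a) it follows from $|A|=|A|1_\Omega$.
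\end{proof}

We also need a standard fact of functional calculus. Every even Schwartz function can be written as
\begin{equation}\label{fc}
f(\lambda)=\psi\bigl((1+\lambda^2)^{-k}\bigr),\qquad \psi\in C_c^\infty(\R),\quad\psi|_{(-\infty,0]}=0,
\end{equation}
with $\psi$ depending continuously on $f$. For bounded self-adjoint $B,B'$, the Fourier integral of $\psi$ and Duhamel's formula give
\begin{equation}\label{lip}
\|\psi(B')-\psi(B)\|_1\le\text{const}\cdot\|B'-B\|_1\int|s\,\widehat\psi(s)|\,ds .
\end{equation}
For a norm $C^1$ family $B_u$ with $\dot B_u$ bounded in $\cS_1$, they also give $\tr(\psi(B_1)-\psi(B_0))=\int_0^1\tr(\psi'(B_u)\dot B_u)\,du$.

\section{Trace class property under variation of the scalar product}

Let $A_q$ be the component of $A$ in degree $q$, and $\str=\sum(-1)^q\tr_q$. For a sequence $(f_q)$ we abbreviate $\langle f\rangle=\frac12\sum_q(-1)^qqf_q$.

\begin{prop}\label{var}
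Let $A$ be admissible. Then $S_1^k-S_0^k$ and $e^{-t\Delta_1}-e^{-t\Delta_0}$ are of trace class. The function $\eps^A_q(t)=\tr_q(e^{-t\Delta_1}-e^{-t\Delta_0})$ satisfies
\begin{equation}\label{small}
\lim_{t\to\infty}\eps^A_q(t)=0,\qquad\int_1^\infty|\eps_q^A(t)|\,\frac{dt}t<\infty ,
\end{equation}
and
\begin{equation}\label{RS}
\langle\eps^A(t)\rangle=t\,\frac d{dt}\int_0^1\str\bigl(Ae^{-t\Delta_u}\bigr)\,du .
\end{equation}
\end{prop}

\begin{proof}
The domain of $D_u$ moves with $u$, so we differentiate the orthogonal projection $G$ onto the graph of $d_u$. Omitting the index $u$,
\begin{equation}\label{graph}
G=\begin{pmatrix}1-d^*dS&V^*\\ V&dd^*S\end{pmatrix},\qquad V=dS,\qquad G_{11}-G_{22}=S .
\end{equation}
The graph is the image of a fixed closed subspace under $e^{u\mathbf A}$, where $\mathbf A=A\oplus A$. Hence $G$ is smooth in norm and $\dot G=\mathbf AG+G\mathbf A-2G\mathbf AG$. With $W=(d^*d-dd^*)S=1-G_{11}-G_{22}$ this gives
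\[ \dot S=SAW+WAS-2V^*AV+2VAV^* . \]
The operators $W,V,V^*$ have norm at most $1$ and commute with $S$. So every term of $\partial_uS^k$ contains a factor $S^iAS^j$ with $i+j=k-1$. Then $i\ge p$ or $j\ge p$, and by Lemma \ref{local} $\partial_uS^k$ is bounded in trace norm. Together with \eqref{fc} and \eqref{lip}, this proves the first assertion. It also shows that $\eps_q^A(t)=\int_0^1\tr_q(tS^{-2}e^{-t\Delta}\dot S)\,du$. By cyclicity of the trace,
\begin{equation}\label{varf}
\eps^A_q(t)=2t\int_0^1\tr\Bigl[\bigl(A_q(d^*d-dd^*)-A_{q+1}dd^*+A_{q-1}d^*d\bigr)e^{-t\Delta}\Bigr]du .
\end{equation}
Since $d^*de^{-t\Delta}$ and $dd^*e^{-t\Delta}$ are nonnegative,
\[ |\eps_q^A(t)|\le2\int_0^1\tr\bigl(|A|\,t\Delta_ue^{-t\Delta_u}\bigr)\,du . \]
The right side tends to $0$ by dominated convergence. Its integral against $dt/t$ over $[1,\infty)$ is at most $2\int_0^1\tr(|A|e^{-\Delta_u})\,du<\infty$. Finally, summing \eqref{varf} with the weights $\frac12(-1)^qq$ gives $-t\int_0^1\str(A\Delta_ue^{-t\Delta_u})\,du$, which is \eqref{RS}.
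\end{proof}

\section{Compact topological perturbations}

Let $d_K$ be the maximal extension of $d$ on $K$, which corresponds to absolute boundary conditions. We use the standard Hodge theory for it \cite{BL}. Smooth forms are a core for $d_K$. The operator $\Delta_K$ has discrete spectrum obeying Weyl's law. Its kernel $\cH(K)\cong H^*(K)$ consists of smooth forms. Let $\cA$ be the subcomplex $\cH(K)^\perp$ of $L^2(K)$.

Let $d_X$ be the closure of $d$ on smooth forms with compact support in the interior of $X$. A form lies in $\dom d_X$ exactly if its extension by zero lies in $\dom d_M$; to approximate such a form, cut it off, push it into the interior and mollify. By Stokes' theorem, a piecewise smooth compactly supported form lies in $\dom d_M$ if its two pull-backs to $\Sigma$ agree.

Fix collars $\Sigma\times[0,1]$ in $X$ and in $K$. On the first, fix a cutoff $\chi(r)$ which is $1$ near $r=0$ and vanishes for $r\ge\frac12$. Put $\Omega=K\cup(\Sigma\times[0,\frac12])$. For $a\in\cH(\Sigma)$ we regard $\chi a$ as a form on $X$. The \emph{model complex} $\cM_L$ is the space $L\oplus L^2(X)$ with
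\[ \dom d_L=\{(a,\omega):a\in L,\ \omega-\chi a\in\dom d_X\},\qquad d_L(a,\omega)=(0,d\omega). \]
Here $L=\bigoplus L_q$ carries the norm of $L^2(\Sigma)$. This is a Hilbert complex, because $d(\chi a)=d\chi\wedge a$ is closed and has compact support in the interior of $X$.

Let $\rho:\cH(K)\to\cH(\Sigma)$ be the restriction map in cohomology and $\cN=\ker\rho$. Let $s:L\to\cH(K)\ominus\cN$ be the inverse of $\rho$. We fix a graded unitary map $L\to\cH(K)\ominus\cN$ and use it to identify the Hilbert space of $\cA\oplus\cN\oplus\cM_L$ with $L^2(M)$. The differential on $\cN$ is zero.

\begin{prop}\label{iso}
There is a bounded invertible operator
\[ \Phi:\cA\oplus\cN\oplus\cM_L\to L^2(M) \]
which preserves degrees, maps the domain of the differential onto $\dom d_M$, intertwines the differentials, and satisfies $\Phi-1=1_\Omega(\Phi-1)1_\Omega$. The operator $\Phi-1$ depends only on $K$ and the collar.
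\end{prop}

\begin{proof}
For a form $\alpha$ on $K$, let $\bar\alpha$ be its transfer from the collar in $K$ to the collar in $X$. Put $E\alpha=(\alpha,\chi\bar\alpha)\in L^2(K)\oplus L^2(X)$. For smooth $\alpha$, and by closure for $\alpha\in\dom d_K$, we have $E\alpha\in\dom d_M$ and
\[ dE\alpha=Ed\alpha+(0,d\chi\wedge\bar\alpha). \]
On $\cA$ the operator $\mathsf h=d_K^*\Delta_K^{-1}$ is bounded, and $d\mathsf h+\mathsf hd=1$ on $\cA\cap\dom d_K$. There we put
\[ J\alpha=dE\mathsf h\alpha+E\mathsf hd\alpha=E\alpha+\bigl(0,d\chi\wedge\overline{\mathsf h\alpha}\bigr). \]
The first expression shows that $J\alpha\in\dom d_M$ and $dJ\alpha=Jd\alpha$. The second shows that $J$ extends boundedly to $\cA$ and that $J\alpha|_K=\alpha$.

For $x\in\cH(K)$ the form $x|_\Sigma-\rho x$ is exact. Extending a primitive smoothly to $K$, we find a smooth closed form $\tilde x$, linear in $x$ and cohomologous to $x$, with $\tilde x|_\Sigma=\rho x$. Define
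\[ \Phi(\alpha,\nu,a,\omega)=J\alpha+(\tilde\nu+\widetilde{sa},\ \omega). \]
The forms $(\tilde\nu,0)$ and $(\widetilde{sa},\chi a)$ lie in $\dom d_M$. Hence $\Phi$ maps the domain into $\dom d_M$ and intertwines the differentials.

The component of $\Phi$ on $K$ is $(\alpha,\nu,a)\mapsto\alpha+\tilde\nu+\widetilde{sa}$. Since $\tilde x-x$ is a smooth element of $\cA$, this is a bijection onto $L^2(K)$ which respects $\dom d_K$. So $\Phi$ is invertible. Given $w\in\dom d_M$, we can subtract an element $\Phi(\alpha,\nu,a,\chi a)$ with $\alpha\in\dom d_K$ so that the remainder vanishes on $K$. The remainder then lies in $\dom d_X$. Thus the domain is mapped onto $\dom d_M$. The last two assertions are clear from the construction.
\end{proof}

Let $\Delta_L,\Delta_X$ be the Laplacians of $d_L,d_X$. We extend functions of $\Delta_X$ by zero on $L$.

\begin{prop}\label{model}
The resolvents of $\Delta_L$ and $\Delta_X$ differ by an operator of finite rank. The function
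\[ \sigma_q(K,t)=\dim\cN_q+\tr_q\bigl(e^{-t\Delta_L}-e^{-t\Delta_X}\bigr) \]
is continuous and bounded on $(0,\infty)$, and
\begin{equation}\label{laplace}
\int_0^\infty e^{-tz}\sigma_q(K,t)\,dt=\partial_z\log P_q(K,z).
\end{equation}
\end{prop}

\begin{proof}
Equip $\dom d_L$ with the form $\|d_Lx\|^2+z\|x\|^2$. For $a\in L$ let $\gamma a=(a,\omega)$ be the element of least norm with first component $a$. These elements form the orthogonal complement of $\dom d_X$, and their Gram matrix is $Q=zC_z|_L$. The minimizer depends smoothly on $z$. Differentiating the minimum gives
\[ \gamma^*\gamma=\partial_zQ,\qquad (d_L\gamma)^*d_L\gamma=Q-z\partial_zQ . \]
The graph of $z^{-1/2}d_L$ is the orthogonal sum of the graph of $z^{-1/2}d_X$ and the range of $a\mapsto(z^{1/2}\gamma a,d_L\gamma a)$. By the last identity of \eqref{graph}, applied to these two graphs,
\[ (\Delta_L+z)^{-1}-(\Delta_X+z)^{-1}=\gamma Q^{-1}\gamma^*-z^{-1}(d_L\gamma)Q^{-1}(d_L\gamma)^* . \]
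In degree $q$ the first term involves $L_q$ and the second $L_{q-1}$. The trace in that degree is therefore $\partial_z\log(z^{\dim L_q}c_qc_{q-1})$.

Now apply Krein's theorem \cite[Chapter 8]{Y} to the two resolvents at $z=1$, in degree $q$. It gives a function $\xi$ on $[0,1]$, bounded by the rank of their difference, such that for smooth $\phi$ the difference of their images under $\phi$ has trace $\int_0^1\phi'\xi$. The function $\phi_t(x)=e^{-t(1/x-1)}$ increases from $0$ to $1$, so $\sigma_q$ is bounded and continuous. By Fubini's theorem, the Laplace transform of $\int\phi_t'\xi$ is the resolvent trace just computed. Since $b_q(K)=\dim\cN_q+\dim L_q$, this proves \eqref{laplace}.
\end{proof}

\begin{theorem}\label{red}
The differences $(1+\Delta')^{-k}-(1+\Delta)^{-k}$ and $e^{-t\Delta'}-e^{-t\Delta}$ are of trace class, and
\begin{equation}\label{split}
\theta_q(t)=\sigma_q(K',t)-\sigma_q(K,t)+\eps_q(t),
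\end{equation}
where $\eps_q$ has the two properties \eqref{small}.
\end{theorem}

\begin{proof}
First let $g=g'$ on $X$. Write the polar decomposition as $\Phi^{-1}=U_0e^A$. Both $A$ and $U_0-1$ are supported in $\Omega$ on either side. So $A$ is admissible, and the Laplacian of $\cA\oplus\cN\oplus\cM_L$ is $U_0\Delta_1U_0^*$. For $B=S_1^k$ or $B=e^{-t\Delta_1}$, the operator
\[ U_0BU_0^*-B=(U_0-1)BU_0^*+B(U_0^*-1) \]
is of trace class by Lemma \ref{local}, and its trace in each degree vanishes by cyclicity. Also $(1+\Delta_\cA)^{-k}$ is of trace class. Propositions \ref{var} and \ref{model} now show that $(1+\Delta)^{-k}-(1+\Delta_X)^{-k}$ is of trace class and that
\[ \tr_q\bigl(e^{-t\Delta}-e^{-t\Delta_X}\bigr)=\sigma_q(K,t)+\tr_qe^{-t\Delta_\cA}-\eps_q^A(t). \]
Subtracting this from the same formula for $M'$ gives \eqref{split} with
\begin{equation}\label{eps}
\eps_q=\eps_q^A-\eps_q^{A'}+\tr_qe^{-t\Delta_{\cA'}}-\tr_qe^{-t\Delta_\cA}.
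\end{equation}
The last two terms decay exponentially.

In general, extend $g|_X$ to a smooth metric $\tilde g$ on $M'$, and apply the above to $(M,g)$ and $(M',\tilde g)$. The metrics $\tilde g$ and $g'$ are quasi-isometric, because their difference tends to zero at infinity. Let $U$ be the positive field mapping $L^2(M',g')$ unitarily onto $L^2(M',\tilde g)$. Then $\log U$ is admissible on $(M',\tilde g)$, of type (a) under \eqref{H1} and of type (b) under \eqref{H2}. The associated operator $\Delta_1$ is $U\Delta'U^{-1}$. One more application of Proposition \ref{var} finishes the proof.
\end{proof}

\section{Relative $\zeta$--functions, determinants and torsion}

\begin{proof}[Proof of Theorem \ref{A} and of Theorem \ref{B} a)]
By \eqref{laplace}, the function
\[ -\int_1^\infty e^{-tz}\sigma_q(K,t)\,\frac{dt}t-\log P_q(K,z) \]
has the bounded derivative $-\int_0^1e^{-tz}\sigma_q(K,t)\,dt$. So it converges as $z\to0^+$, and the same holds for $K'$. The contribution of $\eps_q$ to $F_q$ converges by \eqref{small}. This proves Theorem \ref{A}.

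Under the hypothesis of Theorem \ref{B} a), $P_q(K',z)/P_q(K,z)=z^h$ with $h=b_q(K')-b_q(K)$. Uniqueness of the Laplace transform gives $\sigma_q(K',t)-\sigma_q(K,t)=h$. Hence $\theta_q-h=\eps_q$.
\end{proof}

To define $\zeta$--functions we also need an expansion
\begin{equation}\label{short}
\theta_q(t)=\sum_{j=0}^na_jt^{(j-n)/2}+O(t^{1/2}),\qquad t\to0^+.
\end{equation}
For the Sobolev perturbations of finite order in \cite{E}, such an expansion is the subject of Lemma 10.2 and Proposition 10.6 there. We do not reprove that case. The next lemma covers \eqref{H1}, and \eqref{H2} with bounds of infinite order.

Let $Y$ be a copy of $K$, with a metric which agrees with that of $X$ on the collar. Put $\hat M=K\cup_\Sigma Y$ and $\hat M'=K'\cup_\Sigma Y$. Note also that $\theta_q$ does not change if a compact part of $X$ is added to both cores, because $U$ acts pointwise and the heat operators are locally of trace class.

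\begin{lemma}\label{loc}
If $g=g'$ on $X$, then $\theta_q$ differs by $O(t^\infty)$ from the corresponding function for the closed manifolds $\hat M,\hat M'$. The expansion \eqref{short} holds under \eqref{H1}. It holds under \eqref{H2} if all covariant derivatives of the curvature of $g$ and of $g'-g$ are bounded.
\end{lemma}

\begin{proof}
Cut the Fourier integral of the Gaussian with an even cutoff to write
\begin{equation}\label{cut}
e^{-t\lambda^2}=f^0_t(\lambda)+f^1_t(\lambda).
\end{equation}
Here $\widehat{f_t^0}$ is supported in a small fixed interval, while $f_t^1$ and $\partial_tf^1_t$ are $O(t^\infty)$ in the Schwartz space. By finite propagation speed \cite{CGT}, $f_t^0(D')-f_t^0(D)$ is supported in the cores and the collar, and is the same for $X$ and for $Y$. By Theorem \ref{red}, \eqref{fc} and \eqref{lip}, the trace norm of $f_t^1(D')-f_t^1(D)$ is $O(t^\infty)$. This proves the first assertion. The second follows by enlarging the cores.

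For the third it remains to treat the pair $\tilde g$, $g'=\tilde g(e^H\cdot,\cdot)$ on $M'$. The field $A=\log U$ is linear in $H$. So $e^{uA}$ conjugates $\Delta_u$ to the Hodge Laplacian of $\tilde g(e^{uH}\cdot,\cdot)$, and these metrics have uniformly bounded geometry of infinite order. The kernels of $dd^*e^{-t\Delta}$ and $d^*de^{-t\Delta}$ therefore have their local expansions on the diagonal \cite{Gi} uniformly in the point and in $u$. Since $A$ is integrable, \eqref{varf} gives \eqref{short}.
\end{proof}

Assume \eqref{short}. For $z>0$ one defines as usual
\[ \log{\det}_q(\Delta'+z,\Delta+z)=-\frac{d}{ds}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-tz}\theta_q(t)\,dt \]
by meromorphic continuation. The interval $(0,1)$ contributes an entire function of $z$, and $(1,\infty)$ contributes $F_q(z)$. By Theorem \ref{A} the \emph{renormalized determinant}
\[ \widetilde{\det}_q=\lim_{z\to0^+}\ {\det}_q(\Delta'+z,\Delta+z)\,\frac{P_q(K,z)}{P_q(K',z)} \]
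exists in $(0,\infty)$. We define $\log\widetilde T(M',M)=-\langle\log\widetilde{\det}\rangle$.

If \eqref{DC} holds too, put
\[ \zeta_q(s)=\frac1{\Gamma(s)}\int_0^1t^{s-1}(\theta_q-h)\,dt+\frac1{\Gamma(s)}\int_1^\infty t^{s-1}(\theta_q-h)\,dt . \]
The first term continues meromorphically to $\operatorname{Re}s>-\frac12$ and is regular at $0$. The second integral is holomorphic for $\operatorname{Re}s<0$ and continuous for $\operatorname{Re}s\le0$. So $\zeta_q'(0)$ exists as a derivative from the left half plane. Splitting $\theta_q=(\theta_q-h)+h$ and using dominated convergence, we get
\[ \lim_{z\to0^+}z^{-h}{\det}_q(\Delta'+z,\Delta+z)=e^{-\zeta_q'(0)} . \]
This number is the relative determinant. The relative torsion, normalized as in \cite{RS}, is given by $\log T(M',M)=\langle\zeta'(0)\rangle$. If $L=L'$, Theorem \ref{B} a) shows that all these quantities exist, and $T=\widetilde T$.

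\begin{remark}
If $\Delta$ has a gap above zero, then \eqref{DC} holds for every $K'$. Indeed, a gap means that $d$ has closed range. This property passes to $d_L$ by Proposition \ref{iso}, and then to $d_X$ and $d_{L'}$, whose ranges differ from that of $d_L$ by finite dimensional spaces. The functions $\xi$ in Proposition \ref{model} are then constant on an interval $(1-\delta,1)$, so both $\sigma_q$ converge exponentially.
\end{remark}

\section{Exteriors without relative determinant}

This section proves Theorem \ref{B} b) and c). We use a one-dimensional estimate. For a smooth weight $w>0$ on $[1,\infty)$ and $R\ge2$ put
\[ \kappa(w,R)=1+\inf\int_1^\infty\bigl(|u|^2+R^2|u'|^2\bigr)w\,dr , \]
where $u$ is Lipschitz with compact support and $u(1)=1$. The sign $\asymp$ denotes two-sided bounds with constants independent of $R$.

\begin{lemma}\label{oned}
We have $\kappa\asymp1$ if $\int w<\infty$, and $\kappa\asymp R^2$ if $\int w^{-1}<\infty$. If $|rw'/w|\le\frac23$, then $\kappa\asymp Rw(R)$.
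\end{lemma}

\begin{proof}
In the first case let $u$ tend to $1$ through cutoffs. In the second use a fixed $u$ for the upper bound, and $1\le\int|u'|^2w\int w^{-1}$ for the lower bound.

In the third case $\int_1^Rw^{\pm1}\le3Rw(R)^{\pm1}$ and $Rw(R)\to\infty$. The function which falls linearly to $0$ on $[1,R]$ gives the upper bound. If $|u|\ge\frac12$ on $[R/2,R]$, the term $|u|^2w$ gives the lower bound. Otherwise
\[ \tfrac14\le\Bigl(\int_1^R|u'|\Bigr)^2\le\frac{3R}{w(R)}\int|u'|^2w , \]
and the other term gives it.
\end{proof}

Suppose that $L_j\ne L_j'$. By Poincar\'e--Lefschetz duality, $L_{n-1-j}$ is the annihilator of $L_j$ for the intersection pairing of $\Sigma$. Put
\[ m=\min(j,n-1-j),\qquad l=n-1-m . \]
Then $m\le l$, $l\ge1$ and $L_m\ne L'_m$.

\medskip\noindent{\bf 1. A cycle which distinguishes the cores.}
The space $L_m$ is the annihilator of $\ker(H_m(\Sigma)\to H_m(K))$. So, after exchanging $K$ and $K'$ if necessary, some $x\in H_m(\Sigma;\Q)$ vanishes in $K'$ but not in $K$. Let $Y=-K$, and let $\hat M,\hat M'$ be as in section 5.

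A nonzero multiple of $x$ is represented in the interior of $Y$ by a closed oriented submanifold $Z^m$ with trivial normal bundle. This is the argument of Serre \cite{Se} and Thom \cite{Th}, which we recall. The dual class of $x$ is a map $Y/\Sigma\to K(\Q,l+1)$. It lifts to the rationalized sphere of dimension $l+1$, because the only obstruction lies in degree $2l+2>n$. That space is a telescope of spheres. By compactness, a multiple of the class is pulled back from $\mathbb S^{l+1}$. Take for $Z$ a regular fibre.

Let $\mu$ and $\mu'$ be the dimensions of the kernels of $H_m(Z;\Q)\to H_m(\hat M;\Q)$ and $H_m(Z;\Q)\to H_m(\hat M';\Q)$. The double $\hat M$ retracts onto $Y$. So the first kernel is that of $H_m(Z;\Q)\to H_m(Y;\Q)$, and it is contained in the second. The fundamental class of $Z$ lies only in the second. Hence $\mu'>\mu$.

Remove a tubular neighbourhood of $Z$ from $\hat M$ and $\hat M'$. This leaves compact manifolds $K_1,K_1'$ with boundary $\Sigma_1=Z\times\mathbb S^l$. With $\upsilon$ the volume form of $\mathbb S^l$,
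\[ \cH(\Sigma_1)=\cH(Z)\oplus\cH(Z)\wedge\upsilon . \]
Consider the exact sequence $H^l(K_1)\to H^{l+1}(\hat M,K_1)\to H^{l+1}(\hat M)$. Its middle term is $H^0(Z)\cong H_m(Z)$. The first map is integration over $\mathbb S^l$, and the second is $H_m(Z)\to H_m(\hat M)$. Therefore
\begin{equation}\label{rank}
\text{the projection of $L_l(K_1)$ to $\cH^0(Z)\wedge\upsilon$ has dimension $\mu$.}
\end{equation}
For $K_1'$ the dimension is $\mu'$.

\medskip\noindent{\bf 2. The end.}
Put $\beta(r)=\frac13+\frac1{10}\sin\log\log(er)$. Let $v=r^{-\beta(r)}$ if $m\ge1$ and $v=r^{\beta(r)}$ if $m=0$. Then $|rv'/v|\le\frac23$. On $X_1=\Sigma_1\times[1,\infty)$ take the metric
\[ dr^2+f_1^2g_Z+f_2^2g_{\mathbb S^l},\qquad f_1=r^2,\quad f_2=(r^{2m}v)^{1/l}. \]
Both $f_i$ are at least $1$, and all derivatives of positive order of $\log f_i$ are bounded. So this metric has bounded geometry of infinite order.

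Let $X$ be obtained from $Y$ by replacing the tubular neighbourhood with $X_1$. Extend the metric to $X$, and then to $K$ and $K'$. Then $M=K_1\cup X_1$ and $M'=K_1'\cup X_1$. We apply Theorem \ref{A} to this decomposition.

\medskip\noindent{\bf 3. The capacity.}
Choose an orthonormal basis $a_i$ of $\cH(\Sigma_1)$ consisting of forms of pure bidegree. The $a_i$ are harmonic and orthogonal on every slice, and the harmonic projection does not depend on $r$. The squared norm $w_i(r)$ of $a_i$ on the slice is
\[ r^{4(m-e)}v\quad\text{for }a_i\in\cH^e(Z),\qquad r^{-4e}v^{-1}\quad\text{for }a_i\in\cH^e(Z)\wedge\upsilon . \]
Let $\omega=\omega_r+dr\wedge\eta_r$, and let $\sum u_i(r)a_i$ be the harmonic part of $\omega_r$. The $dr$--component of $d\omega$ is $\partial_r\omega_r-d_{\Sigma_1}\eta_r$, which has harmonic part $\sum u_i'a_i$. So replacing $\omega$ by $\sum u_ia_i$ does not increase either norm in \eqref{cap}. Hence $C_z$ is diagonal with entries $\kappa(w_i,R)$, where $R=z^{-1/2}$.

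By Lemma \ref{oned}, $C_z\asymp R^2$ in degrees less than $m$, and $C_z\asymp1$ in degrees greater than $l$. On the remaining two spaces,
\[ C_z\asymp Rv(R)\ \text{ on }\cH^m(Z),\qquad C_z\asymp R/v(R)\ \text{ on }\cH^0(Z)\wedge\upsilon . \]
Both have dimension $I=b_0(Z)$. If $m<l$, then $\dim L_l(K_1)=\mu$ by \eqref{rank}, and $\dim L_m(K_1)=I-\mu$ by duality. So
\[ c_m(K_1,z)\asymp(Rv)^{I-\mu},\qquad c_l(K_1,z)\asymp(R/v)^\mu . \]
If $m=l$, then $m\ge1$, $v\le1$ and $\dim L_m(K_1)=I$. The compression to $L_m(K_1)$ of the projection in \eqref{rank} has eigenvalues $\lambda_i\in[0,1]$, of which exactly $\mu$ are nonzero. Thus
\[ c_m(K_1,z)\asymp\prod_i\bigl((1-\lambda_i)Rv+\lambda_iR/v\bigr)\asymp(Rv)^{I-\mu}(R/v)^\mu . \]

\medskip\noindent{\bf 4. Conclusion.}
Put $n_q=\delta_{qm}+\delta_{ql}$. In both cases Theorem \ref{A} gives constants $\alpha_q$ with
\[ F_q(z)=\alpha_q\log z-(\mu'-\mu)(n_q+n_{q-1})\log v(R)+O(1). \]
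The quotient $\log v(R)/\log z=\pm\beta(R)/2$ has no limit. If $j\in\{q,q-1\}$, then $n_q+n_{q-1}>0$, so $F_q(z)/\log z$ has no limit. If $n$ is odd, then $m\equiv l$ mod $2$ and
\[ \sum_q(-1)^qq\,(n_q+n_{q-1})=-(-1)^m-(-1)^l\ne0 , \]
so the same holds for $\sum(-1)^qqF_q$. Finally, each of the conditions \eqref{DC} and $\theta_q(t)\to h$ would imply $F_q(z)/\log z\to h$, and likewise for the alternating sums. This proves Theorem \ref{B} b) and c).\qed

\section{A relative Cheeger--M\"uller theorem}

We assume the hypotheses of Theorem \ref{C}. For a compact manifold or pair $N$ with a scalar product on its real cohomology, the logarithm of the Reidemeister torsion is
\[ \tau(N)=\sum_q(-1)^q\log\frac{\operatorname{covol}H^q(N;\Z)}{|H^q(N;\Z)_{\rm tors}|} . \]
On $H^*(K)$ we use the scalar product of $\cN\oplus L$, transported by $(\nu,a)\mapsto\nu+sa$.

We quote two results. The Cheeger--M\"uller theorem \cite{Ch,Mu1} states that $\log T(N)=\tau(N)$ for a closed oriented manifold of odd dimension, with the $L^2$ product of harmonic forms. Milnor's formula \cite[Theorem 3.2]{Mi} concerns the exact sequence
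\[ H^q(Y,\Sigma)\xrightarrow{\ \iota_q\ }H^q(\hat M)\xrightarrow{\ \pi_q\ }H^q(K)\xrightarrow{\ \delta_q\ }H^{q+1}(Y,\Sigma). \]
With $\operatorname{Det}$ the product of the nonzero singular values, it states that for any scalar products
\begin{equation}\label{milnor}
\tau(\hat M)=\tau(K)+\tau(Y,\Sigma)+\sum_q(-1)^q\log\frac{\operatorname{Det}\iota_q\,\operatorname{Det}\delta_q}{\operatorname{Det}\pi_q}.
\end{equation}

The reduced cohomology $\bar H=\ker d/\overline{\im d}$ of a Hilbert complex is isometric to $\ker\Delta$. The operator $\Phi$ of Proposition \ref{iso} induces isomorphisms $\Phi_q:\cN_q\oplus\bar H^q(\cM_L)\to\bar H^q(M)$. Let $\Phi^{-1}=U_0e^A$ as before, and let $\Pi_u$ be the projection onto $\ker\Delta_u$.

\begin{lemma}\label{reg}
The operator $\Phi_q^*\Phi_q-1$ is of trace class. The number $r_q(M)=\det(\Phi_q^*\Phi_q)^{1/2}$ satisfies
\[ \log r_q(M)=-\int_0^1\tr_q(A\Pi_u)\,du . \]
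\end{lemma}

\begin{proof}
The map $e^{uA}$ induces the isomorphism $J_u=\Pi_ue^{uA}:\ker\Delta_0\to\ker\Delta_u$. We have $\|J_ux\|^2=\min\|e^{uA}(x+y)\|^2$ over $y\in\overline{\im d}$. Differentiating the minimum gives $\partial_u(J_u^*J_u)=2J_u^*AJ_u$. This is bounded in trace norm, because $A\Pi_u=AS_u^p\Pi_u$. Hence $J_1^*J_1-1$ is of trace class, and in degree $q$
\[ \log\det(J_1^*J_1)=2\int_0^1\tr_q(A\Pi_u)\,du . \]
Finally, $\Phi_q^{-1}$ is $J_1$ followed by a unitary map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
{\bf 1. Reduction to a compact exterior.}
For a quantity $f$ which depends on the exterior, write $[f]$ for its value for $X$ minus its value for $Y=-K$. The operator $A$ is the same in both cases.

Let $\varphi$ be smooth, bounded and constant near $\Omega$, with $|d\varphi|\le1$. For $\lambda>0$ the operator $e^{\lambda\varphi}D_ue^{-\lambda\varphi}-D_u$ is Clifford multiplication by $-\lambda\,d\varphi$. Hence $\|e^{\lambda\varphi}e^{isD_u}e^{-\lambda\varphi}\|\le e^{\lambda|s|}$. Letting $\lambda\to\infty$ shows that waves which start close to $\Omega$ stay in the union of $K$ and the collar for small $|s|$, uniformly in $u$. There the two operators $D_u$ coincide. So in \eqref{cut} we have $[\str(Af_t^0(D_u))]=0$.

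By Lemma \ref{local}, it follows that $[\str(Ae^{-t\Delta_u})]$ and its $t$--derivative are $O(t^\infty)$, uniformly in $u$. By \eqref{RS} and \eqref{eps}, $[\langle\eps\rangle]=O(t^\infty)$. With Lemma \ref{reg} they also give
\begin{equation}\label{diff}
\int_0^\infty[\langle\eps\rangle]\,\frac{dt}t=\sum_q(-1)^q\Bigl[\log\frac{r_q(M')}{r_q(M)}\Bigr].
\end{equation}
By Lemma \ref{loc} and \eqref{split}, the bounded function $\omega(t)=[\langle\sigma(K',t)-\sigma(K,t)\rangle]$ is $O(t^\infty)$ as well. We claim that
\[ \Bigl[\Bigl\langle\log\frac{P(K',z)}{P(K,z)}\Bigr\rangle\Bigr]=-\int_0^\infty e^{-tz}\omega(t)\,\frac{dt}t . \]
The two sides have the same derivative by \eqref{laplace}. Both tend to $0$ as $z\to\infty$, since forms concentrated near $\Sigma$ show that $C_z(a)\to\|a\|^2_\Sigma$. This proves the claim.

Moreover $[\log\det_q(\Delta'+z,\Delta+z)]=-\int_0^\infty e^{-tz}[\theta_q]\,dt/t$. So $[\log\widetilde T]$ equals the left side of \eqref{diff}, and it suffices to prove the theorem for the exterior $Y$.

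\medskip\noindent{\bf 2. The compact exterior.}
For $(a,\omega)\in\dom d_L$, the harmonic part of $d\omega$ is $\delta a$. Hence $C_z(a)=z^{-1}\|\delta a\|^2+C^0_z(a)$, where
\[ C_z^0(a)=\|a\|^2+\min_\omega\bigl(\|\omega\|^2+z^{-1}\|d\omega-\delta a\|^2\bigr). \]
Since $d_Y$ has closed range, the equation $d\omega=\delta a$ can be solved. So as $z\to0^+$, $C_z^0$ increases to the finite form $C^0(a)=\|a\|^2+\min\{\|\omega\|^2:d\omega=\delta a\}$. Therefore
\[ c_q(K,z)\sim\bar c_q\,z^{-\operatorname{rank}\delta_q},\qquad \bar c_q=(\operatorname{Det}\delta_q)^2\det\bigl(C^0|_{L_q\cap\ker\delta_q}\bigr). \]
The powers of $z$ cancel in $\widetilde{\det}_q$, since the limit exists. We obtain
\[ \log\widetilde T(\hat M',\hat M)=\Lambda(K')-\Lambda(K),\qquad \Lambda(K)=\log T(\hat M)-\tfrac12\sum_q(-1)^q\log\bar c_q . \]

Give $H^q(\hat M)$ the scalar product for which $\Phi_q$ is unitary, and denote the resulting torsion by $\tau_0(\hat M)$. Covolumes for the $L^2$ product are $r_q(\hat M)$ times those for the new one. By the Cheeger--M\"uller theorem,
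\[ \log T(\hat M)=\tau_0(\hat M)+\sum_q(-1)^q\log r_q(\hat M). \]
The operator $\Phi$ is the identity on $L^2(Y)$, and $\Phi(0,\nu,a,\omega)$ restricts to the class $\nu+sa$ on $K$. So we may evaluate \eqref{milnor} in $\cN\oplus\cM_L$.

There $\im d_L=\im d_Y+d(\chi L)$, so $\iota_q$ is isometric on the orthogonal complement of its kernel, and $\operatorname{Det}\iota_q=1$. The squared quotient norm on $\im\pi_q=\ker\delta_q$ is $\|\nu\|^2+C^0(a)$, so $\operatorname{Det}\pi_q=\det(C^0|_{L_q\cap\ker\delta_q})^{-1/2}$. The last sum in \eqref{milnor} is thus $\frac12\sum(-1)^q\log\bar c_q$, and
\[ \Lambda(K)=\tau(K)+\tau(Y,\Sigma)+\sum_q(-1)^q\log r_q(\hat M). \]
Subtracting this from the same formula for $K'$ proves the theorem.
\end{proof}

In the example of the introduction, $K$ is a ball and $K'$ is $N$ minus a ball. Then $L=L'=H^0(\mathbb S^2)$ and $\cN=\cN'=0$. By Proposition \ref{iso}, $\bar H(M')\cong\bar H(M)=0$, so all $r_q$ equal $1$. The covolumes agree, and only $H^2(K';\Z)\cong H_1(N;\Z)$ contributes to $\tau(K')-\tau(K)$. This gives the stated value.

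\end{document}
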